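# A Short Proof of the Tight Bounds for Local Glivenko-Cantelli

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the expected sup-norm error of the empirical mean under a product distribution on $\{0,1\}^{\mathbb N}$. Blanchard and Voráček (2024) determined this error up to universal constants, for every mean vector and every sample size. We give a short, self-contained proof of their theorem. The lower bound comes from translating a window of integers around the mean of a binomial, which handles the Poissonian, sub-gamma and sub-Gaussian regimes together. The upper bound uses one exponential moment per coordinate. No anti-concentration theorem, Stirling formula or estimate of the Kullback-Leibler divergence is needed. We also obtain a single formula for the error, valid in all regimes with explicit constants.

## 1. Introduction

We study how accurately the empirical mean estimates infinitely many Bernoulli parameters at once. Let $X_1,\dots,X_n$ be i.i.d. random sequences whose coordinates are independent Bernoulli variables with means $\boldsymbol p=(p(j))_{j\ge1}$, and let $\hat{\boldsymbol p}_n=\frac1n\sum_{i=1}^nX_i$. The quantity of interest is

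$$\Delta_n(\boldsymbol p):=\mathbb E\sup_{j\ge1}|\hat p_n(j)-p(j)|.$$

As is customary, we take $\boldsymbol p$ in the set $[0,\frac12]^{\mathbb N}_{\downarrow0}$ of non-increasing sequences in $[0,\frac12]$ that tend to zero.

The distribution-free rate $\sqrt{\ln(d+1)/n}$ in dimension $d$ says nothing when $d=\infty$, so useful bounds must depend on $\boldsymbol p$. Following a question of Thomas (2018), Cohen and Kontorovich (2023a) introduced

$$S(\boldsymbol p)=\sup_{j\ge1}p(j)\ln(j+1)\qquad\text{and}\qquad T(\boldsymbol p)=\sup_{j\ge1}\frac{\ln(j+1)}{\ln(1/p(j))}.$$

They proved that $\Delta_n(\boldsymbol p)$ vanishes in the limit exactly when $T(\boldsymbol p)$ is finite, and that its asymptotic order is then $\sqrt{S(\boldsymbol p)/n}$. Blanchard and Voráček (2024) found the order of $\Delta_n(\boldsymbol p)$ for every $n$, and used it to settle an open problem of Cohen and Kontorovich (2023b). Their theorem has since been applied to correlated coordinates (Blanchard et al., 2024) and to distribution estimation in $\ell_\infty$ (Cohen et al., 2026).

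The original proof is the only one we know of. It reduces the problem to binomial quantiles, and then estimates these regime by regime with the anti-concentration inequality of Zhang and Zhou (2020). In this work, we replace both steps by an elementary comparison between the probability of a window and that of its translate.

**Notation.** The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $[x]_+=x\vee0$. We write $a\asymp b$ if $ca\le b\le Ca$ for universal constants $c,C>0$. The binomial distribution is $\mathcal B(n,q)$.

**Outline of the paper.** Section 2 contains the statements. Section 3 proves them and compares the argument with earlier ones, and Section 4 concludes. Appendix A checks that the different formulas for the rate agree.

## 2. Main results and discussion

For $J\ge1$ and $q\in(0,\frac12]$, Blanchard and Voráček define

$$\phi_{J,q}(n):=\begin{cases}1& n\le\frac{\ln(J+1)}{\ln(1/q)},\\[4pt] \dfrac{\ln(J+1)}{n\ln\frac{\ln(J+1)}{nq}}&\frac{\ln(J+1)}{\ln(1/q)}\le n\le\frac{\ln(J+1)}{eq},\\[10pt] \sqrt{\dfrac{q\ln(J+1)}{n}}& n\ge\frac{\ln(J+1)}{eq},\end{cases}\tag{1}$$

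and $\phi_{J,0}(n)=0$. Where the ranges overlap, any applicable line may be used. In all suprema below, a term with $p(j)=0$ is read as zero.

**Theorem 1 (Blanchard and Voráček, 2024).** *Let $n\ge1$ and $\boldsymbol p\in[0,\frac12]^{\mathbb N}_{\downarrow0}$.*

- *If $p(j)\le\frac1{2nj}$ for every $j$, then $\Delta_n(\boldsymbol p)\asymp\frac1n\wedge\sum_{j\ge1}p(j)$.*
- *If $p(j)>\frac1{2nj}$ for some $j$, then*

$$\Delta_n(\boldsymbol p)\asymp\sup_{j\ge1}\phi_{j,p(j)}(n)\asymp1\wedge\sup_{j\ge1}\left(\sqrt{\frac{p(j)\ln(j+1)}n}\vee\frac{\ln(j+1)}{n\ln\left(2+\frac{\ln(j+1)}{np(j)}\right)}\right).$$

We work with one expression that covers all these regimes. Put

$$\lambda_j:=np(j),\qquad\psi_j:=\frac{\ln(j+1)}{\ln\left(1+\sqrt{\ln(j+1)/\lambda_j}\right)},\qquad\Lambda:=\sum_{j\ge1}\lambda_j,\qquad\Psi:=\sup_{j\ge1}\psi_j,$$

where $\Lambda$ and $\Psi$ may be infinite. The proof of Theorem 1 also gives the following form, which has no case distinction.

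**Theorem 2.** *For all $n\ge1$ and $\boldsymbol p\in[0,\frac12]^{\mathbb N}_{\downarrow0}$,*

$$\tfrac1{36}\,(n\wedge\Lambda\wedge\Psi)\le n\Delta_n(\boldsymbol p)\le4\,(n\wedge\Lambda\wedge\Psi).$$

Passing from $\psi_j$ to the expressions in Theorem 1 is a matter of calculus, carried out in Appendix A.

**Lemma 3.** *Whenever $p(j)>0$,*

$$\frac{\psi_j}n\asymp\sqrt{\frac{p(j)\ln(j+1)}n}\vee\frac{\ln(j+1)}{n\ln\left(2+\frac{\ln(j+1)}{np(j)}\right)}\qquad\text{and}\qquad1\wedge\frac{\psi_j}n\asymp\phi_{j,p(j)}(n).$$

## 3. Expected maximum deviation for product distributions

### 3.1. Preliminaries and strategy

The counts $Y_j:=n\hat p_n(j)\sim\mathcal B(n,p(j))$ are independent, and

$$n\Delta_n(\boldsymbol p)=\mathbb EZ,\qquad\text{where }Z:=\sup_j|Y_j-\lambda_j|.$$

Both theorems are trivial for $\boldsymbol p=0$, and coordinates with $p(j)=0$ contribute nothing. From now on, indices therefore range over those $j$ with $p(j)>0$. Write

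$$\ell_j:=\ln(j+1),\qquad u_j:=\sqrt{\ell_j/\lambda_j},\qquad t_j:=\ln(1+u_j),\qquad\text{so that }\psi_j=\ell_j/t_j.$$

We use the inequality

$$\ln(1+u)\ge\frac{2u}{2+u},\qquad u\ge0,\tag{2}$$

which holds because the difference of the two sides vanishes at $0$ and has derivative $\frac{u^2}{(1+u)(2+u)^2}$. It gives $u_j-t_j\le u_j^2/2$ and $\psi_j/\lambda_j=u_j^2/t_j\le u_j+u_j^2/2$. Equivalently,

$$\lambda_j(e^{t_j}-1-t_j)\le\frac{\ell_j}2\qquad\text{and}\qquad1+\frac{2\psi_j}{\lambda_j}\le e^{2t_j}.\tag{3}$$

The first of these inequalities will give the upper bound, and the second the lower bound.

### 3.2. One exponential moment gives the upper bound

**Proposition 4.** *We have $\mathbb EZ\le n\wedge2\Lambda\wedge4\Psi$.*

**Proof.** Clearly $Z\le n$ and $\mathbb EZ\le\sum_j\mathbb E|Y_j-\lambda_j|\le2\Lambda$. For the last bound, assume $\Psi<\infty$. For $s=\pm t_j$, the power series of the exponential shows that $e^s-1-s\le e^{t_j}-1-t_j$. Hence, by (3),

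$$\mathbb Ee^{s(Y_j-\lambda_j)}=\big(1+p(j)(e^s-1)\big)^ne^{-s\lambda_j}\le e^{\lambda_j(e^s-1-s)}\le e^{\ell_j/2}.$$

Adding the two signs gives $\mathbb Ee^{t_j|Y_j-\lambda_j|}\le2e^{\ell_j/2}$. Since $[x]_+\le e^{tx}/(et)$ for all $t>0$, and $t_j\psi_j=\ell_j\ge\ln2$,

$$\mathbb E\Big[|Y_j-\lambda_j|-\tfrac52\psi_j\Big]_+\le\frac2{et_j}\,e^{-2\ell_j}=\frac{2\psi_j}{e\ell_j(j+1)^2}\le\frac{3\Psi}{2(j+1)^2}.$$

Finally, $Z\le\frac52\Psi+\sum_j\big[|Y_j-\lambda_j|-\frac52\psi_j\big]_+$ and $\sum_{j\ge1}(j+1)^{-2}\le1$. Therefore $\mathbb EZ\le4\Psi$. ∎

### 3.3. Translating a window gives the lower bound

Consider the window of width $m$ centered at the mean of a binomial. Moving it $m$ steps to the right makes it disjoint from itself, and each step loses only a controlled factor of probability. The window therefore cannot carry too much of the mass.

**Lemma 5.** *Let $Y\sim\mathcal B(n,q)$ with $0<q\le\frac12$, and let $\lambda=nq$. For every integer $m$ with $1\le m\le1+\frac n6$,*

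$$\mathbb P\Big(|Y-\lambda|\ge\frac m2\Big)\ge\Big(1+\frac{6m}\lambda\Big)^{-m}\,\mathbb P\Big(|Y-\lambda|<\frac m2\Big).$$

**Proof.** Let $b(i)=\mathbb P(Y=i)$ and $I=\{k\in\{0,\dots,n\}:|k-\lambda|<m/2\}$. Fix $k\in I$ and an integer $i$ with $k\le i<k+m$. As $2k<2\lambda+m\le n+m$, we have $2k\le n+m-1$. Consequently,

$$i\le k+m-1\le\frac n2+\frac32(m-1)\le\frac{3n}4\qquad\text{and}\qquad i+1\le k+m<\lambda+\frac{3m}2.$$

In particular $i+1\le n$, and

$$\frac{b(i)}{b(i+1)}=\frac{(i+1)(1-q)}{(n-i)q}=1+\frac{i+1-\lambda-q}{(n-i)q}\le1+\frac{3m/2}{\lambda/4}=1+\frac{6m}\lambda.$$

Multiplying over $i=k,\dots,k+m-1$ gives $b(k+m)\ge(1+6m/\lambda)^{-m}\,b(k)$. Now sum over $k\in I$, noting that each $k+m$ exceeds $\lambda+m/2$. ∎

**Proposition 6.** *We have $\mathbb EZ\ge\frac1{24}(\Lambda\wedge3)$. If $\Psi>3$, we also have $\mathbb EZ\ge\frac1{36}(n\wedge\Psi)$.*

**Proof.** Fix an index $J$ and an integer $m$ with $1\le m\le1+\frac n6$. Put

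$$w_j:=\Big(1+\frac{6m}{\lambda_j}\Big)^{-m}\qquad\text{and}\qquad W:=\sum_{j\le J}w_j.$$

Lemma 5 says that $\mathbb P(|Y_j-\lambda_j|<m/2)\le1/(1+w_j)$. By independence,

$$\mathbb P\Big(Z<\frac m2\Big)\le\prod_{j\le J}\frac1{1+w_j}\le\frac1{1+W},\qquad\text{and so}\qquad\mathbb EZ\ge\frac m2\cdot\frac W{1+W}.\tag{4}$$

The two claims correspond to two choices of $m$.

First take $m=1$, and let $x=\sum_{j\le J}\lambda_j$. Then $W=\sum_{j\le J}\frac{\lambda_j}{\lambda_j+6}\ge\frac x{x+6}$. Thus (4) gives $\mathbb EZ\ge\frac x{4x+12}\ge\frac{x\wedge3}{24}$. The supremum over $J$ yields the first claim.

Next suppose that $\psi_J>3$, and take $m=\lceil(n\wedge\psi_J)/6\rceil$. Then $1\le m\le1+\frac n6$. Also $m\le\psi_J/3$, because $\lceil y\rceil\le2y$ for $y\ge\frac12$. For $j\le J$ we have $\lambda_j\ge\lambda_J$, so (3) gives

$$\frac1{w_j}\le\Big(1+\frac{2\psi_J}{\lambda_J}\Big)^{\psi_J/3}\le e^{2t_J\psi_J/3}=(J+1)^{2/3}\le2J.$$

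Hence $W\ge\frac12$, and (4) gives $\mathbb EZ\ge\frac m6\ge\frac1{36}(n\wedge\psi_J)$. The supremum over such $J$ yields the second claim. ∎

### 3.4. Combining the two bounds

**Proof of Theorem 1.** Suppose that $\lambda_j\le\frac1{2j}$ for every $j$. Then $u_j^2\ge2j\ln2\ge j$, so $e^{2t_j}=(1+u_j)^2\ge j+1$, which means that $\psi_j\le2$. Propositions 4 and 6 give

$$\tfrac1{24}(\Lambda\wedge3)\le\mathbb EZ\le2\Lambda\wedge8.$$

Dividing by $n$ proves the first case.

Now suppose that $\lambda_j>\frac1{2j}$ for some $j$. By monotonicity $\Lambda\ge j\lambda_j>\frac12$, so the first bound of Proposition 6 gives $\mathbb EZ\ge\frac1{48}$. This is at least $\Psi/144$ if $\Psi\le3$, and the second bound of Proposition 6 applies if $\Psi>3$. Together with Proposition 4, we get

$$\tfrac1{144}(n\wedge\Psi)\le\mathbb EZ\le4(n\wedge\Psi).$$

Thus $\Delta_n(\boldsymbol p)\asymp1\wedge\sup_j\frac{\psi_j}n=\sup_j\big(1\wedge\frac{\psi_j}n\big)$, and Lemma 3 gives both stated forms. ∎

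**Proof of Theorem 2.** The upper bound follows from Proposition 4. The lower bound follows from the first claim of Proposition 6 if $\Psi\le3$, and from the second if $\Psi>3$. ∎

### 3.5. Discussion and comparison with proofs from the literature

The proof of Blanchard and Voráček (2024, Section 3 and Appendix A) has four parts:

1. The upward deviation is compared with a supremum of binomial quantiles. Both directions of this comparison use the tail lower bound of Zhang and Zhou (2020).
2. The quantiles are estimated by inverting the Kullback-Leibler divergence in two regimes.
3. The Poissonian case receives a separate argument.
4. The downward deviation is controlled by a bound from Cohen and Kontorovich (2023a).

Here the first three parts are replaced by Proposition 4 and inequality (4), and the fourth disappears because every estimate is two-sided. The regimes are all contained in the factor $(1+6m/\lambda)^{-m}$ of Lemma 5. Its logarithm has order $-m^2/\lambda$ for $m\le\lambda$, and order $-m\ln(2+m/\lambda)$ for $m\ge\lambda$. For $m=1$, the factor itself has order $1\wedge\lambda$. Since the lemma compares the window with its own complement, we never estimate an individual binomial probability or require the window to have constant mass.

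The individual tools are classical. Proposition 4 is the exponential-moment method of Bennett (1962); see also Boucheron et al. (2013, Chapter 2). The denominator in $\psi_j$ also appears in an upper bound for maxima of i.i.d. Poisson variables in Carayol and Rotondo (2026, Appendix B). Ratios of consecutive binomial probabilities are a standard device (Feller, 1968, Section VI.3), which Blanchard and Voráček use for their moment estimates. The idea of placing disjoint translates of a centered set inside a space of total mass one comes from the Gaussian proof of the dual Sudakov inequality (Ledoux and Talagrand, 1991, Section 3.3). Our contribution is to use it through Lemma 5 to obtain the whole lower bound.

Other lower-bound methods are available for related statements. Cohen and Kontorovich (2023a) derive the asymptotic rate from the reverse Chernoff bound of Klein and Young (2015). Kuszmaul (2025) proves elementary binomial tail lower bounds by splitting the sample into blocks, treating small and large deviations separately. Cohen et al. (2025) apply Fano's inequality, with one perturbed coordinate, to obtain minimax bounds over classes of sequences.

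## 4. Conclusion and future work

We have derived the full characterization of $\Delta_n(\boldsymbol p)$ from the moment generating function of the binomial and the ratio of its consecutive probabilities. Independence of the coordinates enters only in (4). The upper bounds therefore hold for every distribution on $\{0,1\}^{\mathbb N}$ with mean $\boldsymbol p$, as Blanchard and Voráček also observed for their proof. We did not optimize the constants in Theorem 2, and their best values remain to be determined.

## Appendix A. Proof of Lemma 3

Write $q=p(j)$ and $v=\frac{\ln(j+1)}{nq}$. Then

$$\frac{\psi_j}n=q\,g(v),\qquad\text{where }g(v):=\frac v{\ln(1+\sqrt v)}.$$

The function $g$ is increasing, since $u/\ln(1+u)$ is increasing by concavity of the logarithm.

**The first equivalence.** Its right-hand side equals $qv/\big(\sqrt v\wedge\ln(2+v)\big)$, so it suffices to check that

$$\ln(1+\sqrt v)\le\sqrt v\wedge\ln(2+v)\le2\ln(1+\sqrt v).$$

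The left inequality follows from $\ln(1+u)\le u$ and $1+\sqrt v\le2+v$. The right one follows from (2) when $v\le1$, and from $2+v\le(1+\sqrt v)^2$ when $v\ge1$.

**The second equivalence.** Let $r=1/q\ge2$ and $v_0=r\ln r$. From $r-1\le v_0\le r^2$ we get $\sqrt r\le1+\sqrt{v_0}\le r^2$. Therefore

$$q\,g(v_0)=\frac{\ln r}{\ln(1+\sqrt{v_0})}\in\Big[\frac12,2\Big].$$

The three lines of (1) correspond to the following ranges of $v$.

- If $v\ge v_0$, the value in (1) is $1$. Here $qg(v)\ge\frac12$, so $1\wedge qg(v)\asymp1$.
- If $e\le v\le v_0$, the value is $qv/\ln v$. Here $qg(v)\le2$ and $\frac12\ln v\le\ln(1+\sqrt v)\le2\ln v$, so $1\wedge qg(v)\asymp qv/\ln v$.
- If $v\le e$, the value is $q\sqrt v\le1$. Here (2) gives $\frac12\sqrt v\le\ln(1+\sqrt v)\le\sqrt v$, so $1\wedge qg(v)\asymp q\sqrt v$.

In each range, $1\wedge\frac{\psi_j}n\asymp\phi_{j,p(j)}(n)$. ∎
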